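\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pfd}{\mathrm{perfd}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\begin{document}

\title[Perfectoidization of algebras of finite type]{Perfectoidization of algebras of finite type over perfectoid rings}
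\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an algebra topologically of finite type over an integral perfectoid ring, we show that the cohomological amplitude of its perfectoidization is the maximal dimension of its rigid analytic fibers. In particular, it has a universal map to a perfectoid ring exactly when these fibers are finite. We deduce that an affinoid adic space which is \'etale over an affinoid perfectoid space over $\Q_p$ is affinoid perfectoid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $p$ is a prime, and perfectoid rings are those of \cite[Definition 3.5]{BMS}. The purpose of this paper is to decide which finitely generated algebras over a perfectoid ring admit a universal map to a perfectoid ring, and to compute the size of the obstruction for all the others.

Every $\Fp$-algebra has a universal map to a perfect ring. In mixed characteristic, Bhatt--Scholze \cite[Section 8]{BS} attach to an algebra $S$ over a perfectoid ring its \textit{perfectoidization}
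\[
S_\pfd := R\!\lim_{S \to A} A,
\]
where $A$ runs over the perfectoid $S$-algebras. This complex computes the cohomology of the structure sheaf in the $p$-complete arc-topology. It has higher cohomology already for a torus. The basic positive result, which underlies their refinement of the almost purity theorem, is the following.

\begin{thm}[{Bhatt--Scholze \cite[Theorem 10.11]{BS}}]\label{thm:BS}
If $S$ is an integral algebra over a perfectoid ring, then $S_\pfd$ is a perfectoid ring, and it is the initial perfectoid $S$-algebra.
\end{thm}

To state our results, we need some notation. The letter $C$ always stands for an algebraically closed extension of $\Q_p$, complete for a rank one valuation extending the $p$-adic one. A \textit{point} of a ring $T$ is a homomorphism $T \to \cO_C$ for some $C$. Let $R$ be a perfectoid ring, and let $S$ be an $R$-algebra such that $S/pS$ is of finite type over $R$. This includes all finitely generated $R$-algebras and all quotients of $R\langle x_1, \dotsc, x_n \rangle$. The \textit{rigid fiber} of $S$ at a point $R \to \cO_C$ is the affinoid $C$-algebra
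\[
S_C := (S \otimes_R \cO_C)^\wedge_p[1/p].
\]
Let $d(S/R)$ be the least integer $d \geq 0$ such that $\dim S_C \leq d$ at all points of $R$.

\begin{thm}\label{thm:main}
Let $R$ be a perfectoid ring and $S$ an $R$-algebra such that $S/pS$ is of finite type over $R$. Put $d := d(S/R)$.
\begin{enumerate}
\item We have $H^i(S_\pfd)=0$ for all $i>d$.
\item If $d>0$, then $H^d(S_\pfd) \neq 0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For $R$ and $S$ as above, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is an initial perfectoid $S$-algebra.
\item[(b)] The complex $S_\pfd$ is a perfectoid ring.
\item[(c)] Every rigid fiber $S_C$ is a finite dimensional $C$-vector space.
\end{enumerate}
\end{cor}

We prove the vanishing in a stronger form, relative to an ideal of $S$; see Theorem \ref{thm:relative}.

\begin{rem}\label{rem:earlier}
Besides finite algebras, condition (b) was known for $p$-completely \'etale algebras \cite[Corollary 2.1.6]{CS} and, in essence, for rational localizations \cite[Section 6]{Sch12}. These cases, and Theorem \ref{thm:BS}, enter our proof. The recent papers \cite{IN1, IN2} of Ishizuka--Navarro Chafloque study the structure of $S_\pfd$ for finite and for semiperfectoid algebras. For smooth algebras, Theorem \ref{thm:main} comes down to the standard computation with toric charts. We know of no earlier treatment of the general case.

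Nothing is assumed about flatness or about the fibers in characteristic $p$, which may have arbitrarily large dimension when $d=0$. The vanishing is exact, rather than almost, vanishing.
\end{rem}

The main tool is an extension theorem which needs no finiteness hypothesis (Theorem \ref{thm:extension}). It implies that a ring has a discrete perfectoidization as soon as, for some element $s$, this is true of the locus $s=0$ and of all the loci $|s| \geq |p|^N$. By Zorn's lemma, we may then discard any nowhere dense Zariski closed subset. What remains is cut out by \'etale equations, and these can be replaced with polynomial ones.

Our application concerns the meaning of the words ``affinoid perfectoid''. Scholze conjectured that a complete Huber ring over a perfectoid field is perfectoid if its adic spectrum has a rational covering with perfectoid rings of functions \cite[Conjecture 2.16]{Survey}. Buzzard--Verberkmoes \cite{BV} found a counterexample which is not sheafy, and the question for sheafy rings is raised in \cite[Remark 7.1.3]{SW}. We do not treat this question in general, but we answer it for spaces which are \'etale over an affinoid perfectoid space.

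\begin{thm}\label{thm:etale}
Let $(A, A^+)$ be a perfectoid Huber pair over $\Q_p$, and let $(B, B^+)$ be a complete sheafy Huber pair over $(A, A^+)$. If $\Spa(B, B^+) \to \Spa(A, A^+)$ is \'etale, for instance an open immersion, then $B$ is perfectoid.
\end{thm}

Here is the plan of the paper. Section \ref{sec:prelim} lists the facts about perfectoidization that we use and sets up descent on the generic fiber. Section \ref{sec:extension} contains the extension theorem. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:etale} in Section \ref{sec:etale}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Perfectoidization}\label{subsec:perfd}

We index complexes cohomologically and work in derived $\infty$-categories. Set-theoretic issues are handled by a cutoff cardinal, as in \cite{BS}. The complex $T_\pfd$ depends only on the category of perfectoid $T$-algebras. In particular, it does not change under $p$-completion, so we allow $T$ to be incomplete. Our definition agrees with that of Bhatt--Scholze by \cite[Proposition 8.5]{BS}. We write
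\[
K(T) := T_\pfd \Lt_\Z \Z/p \ \in \ D(T).
\]

A homomorphism $T \to T'$ is a \textit{$p$-complete arc-cover} if every map from $T$ to a $p$-complete valuation ring $V$ of rank $\leq 1$ extends to $T'$ after $V$ is replaced by an extension of the same kind.

\begin{prop}[Bhatt--Scholze]\label{prop:BS}
Let $R$ be a perfectoid ring and $T$ an $R$-algebra.
\begin{enumerate}
\item The complex $T_\pfd$ is derived $p$-complete and lies in $D^{\geq 0}$. If it is concentrated in degree $0$, then it is the initial perfectoid $T$-algebra. If $pT=0$, then it is the perfection of $T$.
\item The functor $T \mapsto T_\pfd$ preserves finite products and satisfies descent for $p$-complete arc-covers.
\item The functor $K$ commutes with filtered colimits. For every perfectoid $R$-algebra $R'$, we have $K(T) \Lt_R R' \cong K(T \otimes_R R')$.
\item If $R \to T$ is surjective, then $T_\pfd$ is a perfectoid ring and $R \to T_\pfd$ is surjective.
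\item (Andr\'e's lemma) There is a $p$-completely faithfully flat perfectoid $R$-algebra $R'$ in which every monic polynomial over $R'$ of positive degree has a root.
\end{enumerate}
\end{prop}

\begin{proof}
All references are to \cite{BS}. For (1), see Example 8.3, Lemma 8.4 and Corollary 8.14. For (2), see Proposition 8.10 and Corollary 8.11. Assertion (3) follows from Definition 8.2, since derived prismatic cohomology commutes with completed colimits, and from Proposition 8.13. For (4), see Corollary 7.3 and Theorem 7.4. Assertion (5) is Theorem 7.14, which refines a result of Andr\'e \cite{Andre}.
\end{proof}

\begin{defn}
An algebra $T$ over a perfectoid ring is \textit{acyclic} if $T_\pfd$ is concentrated in degree $0$.
\end{defn}

For example, $R[z_i^{1/p^\infty}]$ is acyclic for any set of variables, because its $p$-completion is perfectoid. If $T$ is acyclic and $T'$ is a $T$-algebra, then $T'$ and $T' \otimes_T T_\pfd$ have the same perfectoidization. Together with Proposition \ref{prop:BS} (4), this shows that every quotient $T/I$ is acyclic and that $T_\pfd \to (T/I)_\pfd$ is surjective.

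From now on, $\cO$ denotes the ring of integers of $\mathbb{C}_p$, with maximal ideal $\m$ and residue field $k$. We choose compatible $p$-power roots of $p$ in $\cO$. The ideal $\m$ is flat over $\cO$ and satisfies $\m^2=\m$.

\begin{rem}\label{rem:flat}
Let $R \to R'$ be as in Proposition \ref{prop:BS} (5).
\begin{enumerate}
\item Every element of $R'$ has a compatible system of $p$-power roots. Moreover, $R'$ admits an $\cO$-algebra structure. Indeed, $\overline{\Z}_p$ is the union of a tower of rings starting at $\Z_p$, in which each step has the form $\Lambda \subset \Lambda[X]/(f)$ with $f$ monic.
\item On $R$-modules killed by a power of $p$, the functor $- \Lt_R R'$ takes discrete values, and it is exact and faithful. The cohomology groups of a complex $M \Lt_\Z \Z/p$ are killed by $p^2$. Thus the vanishing of such a group, or of a map between two such groups, may be checked after base change to $R'$.
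\end{enumerate}
\end{rem}

\subsection{Descent on the generic fiber}\label{subsec:generic}

For an $\cO$-algebra $T$ and an ideal $J \subset T$, we set
\[
F(T) := \m \otimes_\cO K(T), \qquad F_J(T) := \fib\bigl(F(T) \to F(T/J)\bigr).
\]
If $T'$ is a $T$-algebra, we write $F_J(T')$ for $F_{JT'}(T')$. For $J=(s)$, we write $F_s$. These functors take values in $D^{\geq -1}$ and commute with finite products and filtered colimits. We have $F(T)=0$ if $pT=0$, since $T_\pfd$ is then a $k$-algebra.

No information in positive degrees is lost by passing to $F$:

\begin{lem}\label{lem:almost}
Let $d \geq 0$. Then $F_J(T) \in D^{\leq d}$ if and only if the fiber of $T_\pfd \to (T/J)_\pfd$ lies in $D^{\leq d}$. In particular, $T$ is acyclic if and only if $F(T) \in D^{\leq 0}$.
\end{lem}

\begin{proof}
Let $M$ be this fiber, and put $\overline{M}:=M \Lt_\Z \Z/p$, so that $F_J(T)=\m \otimes_\cO \overline{M}$. The ``if'' direction is clear.

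By Proposition \ref{prop:BS} (1) and (3), the complex $\overline{M} \Lt_\cO k$ is the derived reduction modulo $p$ of the kernel of the surjection
\[
(T \otimes_\cO k)_{\mathrm{perf}} \to (T/J \otimes_\cO k)_{\mathrm{perf}}.
\]
Hence it lies in $D^{\leq 0}$, and $H^i(F_J(T)) \to H^i(\overline{M})$ is surjective for $i \geq 1$. If $F_J(T) \in D^{\leq d}$, we obtain $H^i(M)/p=0$ for $i>d$. Since $H^i(M)$ is derived $p$-complete, it vanishes.
\end{proof}

\begin{defn}
A homomorphism $T \to T'$ is a \textit{generic cover} (resp.\ a \textit{generic monomorphism}, resp.\ a \textit{generic isomorphism}) if
\[
\Hom(T', \cO_C) \to \Hom(T, \cO_C)
\]
is surjective (resp.\ injective, resp.\ bijective) for every $C$.
\end{defn}

These notions are stable under base change and composition. The next lemma is a form of descent for the $\mathrm{arc}_p$-topology of Bhatt--Mathew \cite[Section 6]{BM}, and the first step of its proof is taken from there.

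\begin{lem}\label{lem:descent}
Let $T$ be an $\cO$-algebra and $J \subset T$ an ideal.
\begin{enumerate}
\item The functor $F$ satisfies descent for generic covers and inverts generic isomorphisms. In particular, acyclicity is invariant under generic isomorphisms.
\item Let $T \to T_1$ and $T \to T_2$ be generic monomorphisms such that $T \to T_1 \times T_2$ is a generic cover. Then
\[
F(T) \cong F(T_1) \times_{F(T_1 \otimes_T T_2)} F(T_2).
\]
\item Let $u_1, \dotsc, u_e \in T^\times$, and let $T_\infty$ be obtained from $T$ by freely adjoining compatible $p$-power roots of the $u_j$. The group $\Gamma:=\Z_p(1)^e$ acts on $T_\infty$, and there is a convergent spectral sequence
\[
E_2^{a,b}=H^a\bigl(\Gamma, H^b(F_J(T_\infty))\bigr) \Longrightarrow H^{a+b}(F_J(T)),
\]
in which the coefficients are discrete $p$-primary $\Gamma$-modules.
\item For $f \in T$, we have $F(T)[1/f] \cong F(T[1/f])$.
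\end{enumerate}
\end{lem}

\begin{proof}
We use freely that flat base change commutes with totalizations of cosimplicial objects of $D^{\geq -1}$.

(1) Let $T \to T'$ be a generic cover. A $p$-complete valuation ring of rank $\leq 1$ either has characteristic $p$ or embeds in some $\cO_C$. So $T \to T' \times T/p$ is a $p$-complete arc-cover. Each term of its \v{C}ech conerve is the product of the corresponding term for $T \to T'$ and an $\Fp$-algebra. As $F$ kills $\Fp$-algebras, descent follows from Proposition \ref{prop:BS} (2).

In particular, $F$ inverts every generic cover which is a surjection of rings, since its \v{C}ech conerve is constant. If $T \to T'$ is a generic isomorphism, this applies to the multiplication maps $T' \otimes_T \dotsb \otimes_T T' \to T'$. Thus $F$ sends the \v{C}ech conerve of $T \to T'$ to a constant diagram, and $F(T) \cong F(T')$.

(2) By (1), the value of $F$ on a tensor product over $T$ of copies of $T_1$ and $T_2$ depends only on which of the two factors occur. Descent for $T \to T_1 \times T_2$ therefore reduces to the Mayer--Vietoris square, as for a covering by two open sets.

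(3) The points of $T_\infty$ above a given point of $T$ form a $\Gamma$-torsor. Hence $T \to T_\infty$ is a generic cover, and the natural map from the $a$-th term of its \v{C}ech conerve to the ring of locally constant functions $\Gamma^a \to T_\infty$ is a generic isomorphism. The same is true modulo $J$. Since $F_J$ commutes with finite products and filtered colimits, the rows of the $E_1$-page of the descent spectral sequence are the complexes of locally constant cochains with values in $H^b(F_J(T_\infty))$.

(4) If $A$ is perfectoid and $f \in A$, then the $p$-completion of $A[1/f]$ is perfectoid \cite[Corollary 2.1.6]{CS}. It agrees with the derived $p$-completion, since $A$ has bounded $p$-power torsion. This gives the claim for acyclic $T$. In general, adjoin compatible $p$-power roots of all elements of $T$. We get a generic cover, and the terms of its \v{C}ech conerve are quotients of rings $\cO[z_i^{1/p^\infty}]$, hence acyclic. We conclude by (1).
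\end{proof}

\section{An extension theorem across a hypersurface}\label{sec:extension}

\subsection{Statement, and rational localizations}\label{subsec:rational}

For elements $h, f_1, \dotsc, f_n$ of a ring $T$, we use the notation
\[
T[f_1/h, \dotsc, f_n/h] := T[z_1, \dotsc, z_n]/(hz_1-f_1, \dotsc, hz_n-f_n).
\]
Thus the points of $T[p^N/s]$ are the points of $T$ with $|s| \geq |p|^N$, and the points of $T[s/p^N]$ are those with $|s| \leq |p|^N$. The goal of this section is the following result.

\begin{thm}\label{thm:extension}
Let $T$ be an $\cO$-algebra and $s \in T$. Assume that $T[p^N/s]$ is acyclic for every $N \geq 1$. Then $F_s(T) \in D^{\leq 0}$. In particular, if $T/s$ is also acyclic, then so is $T$.
\end{thm}

We first record an integral form of Scholze's theorem on rational subsets \cite[Theorem 6.3]{Sch12}.

\begin{lem}\label{lem:rational}
Let $T$ be an acyclic $\cO$-algebra. If the ideal $(h, f_1, \dotsc, f_n) \subset T$ contains a power of $p$, then $T':=T[f_1/h, \dotsc, f_n/h]$ is acyclic.
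\end{lem}

\begin{proof}
We may replace $T$ by $T_\pfd$. By Proposition \ref{prop:BS} (3) and Remark \ref{rem:flat}, we may further assume that $h$ and the $f_i$ have compatible $p$-power roots. Consider the map
\begin{equation}\label{eq:roots}
T' \to T[z_1^{1/p^\infty}, \dotsc, z_n^{1/p^\infty}]\big/\bigl(h^{1/p^j}z_i^{1/p^j}-f_i^{1/p^j}\bigr)_{i,j}.
\end{equation}
In $T'$, the element $h$ divides a power of $p$, so it is nonzero at every point. At such a point, the displayed equations determine a unique compatible system of roots of the $z_i$, and these roots lie in $\cO_C$. So \eqref{eq:roots} is a generic isomorphism. Its target is a quotient of an acyclic ring.
\end{proof}

For $N' \geq N$, there is a map $T[s/p^N] \to T[s/p^{N'}]$ given by $z \mapsto p^{N'-N}z$. Hence the complexes
\[
G_N(T):=\fib\bigl(F(T) \to F(T[s/p^N])\bigr) \qquad (N \geq 1)
\]
form an inductive system. The following estimate is a counterpart, for the loci $|s| \leq |p|^N$, of Bhatt's quantitative Riemann extension theorem \cite[Theorem 4.2]{Bhatt}, and it is proved by the same kind of computation with monomials. What matters is that the bound does not depend on $A$ or $s$.

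\begin{lem}\label{lem:estimate}
Let $A$ be a perfectoid $\cO$-algebra and $s \in A$. Then $G_N(A) \in D^{\leq 1}$. If $l \geq 0$ and $N' \geq N+p^l$, then the map
\[
H^1(G_N(A)) \to H^1(G_{N'}(A))
\]
is killed by $p^{N/p^l}$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:rational}. For the second, we may assume by Remark \ref{rem:flat} that $s$ has compatible $p$-power roots. Let $B_N$ be the perfectoidization of the target of \eqref{eq:roots} for $T'=A[s/p^N]$. Then
\[
H^1(G_N(A)) = \m \otimes_\cO \Coker(A/p \to B_N/p).
\]
By Proposition \ref{prop:BS} (4), the $A$-module $B_N/p$ is generated by the monomials $z^a$ with $a \in \Z[1/p]_{\geq 0}$. They satisfy $p^{Na}z^a=s^a$, and the transition map sends $z^a$ to $p^{(N'-N)a}z^a$.

If $a \geq p^{-l}$, then $(N'-N)a \geq 1$, so $z^a$ maps to zero in $B_{N'}/p$. If $a<p^{-l}$, then $p^{N/p^l}z^a$ is an $\cO$-multiple of $s^a$, so it vanishes in the cokernel.
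\end{proof}

\subsection{Proof of Theorem \ref{thm:extension}}\label{subsec:extension proof}

The map $\colim_N T[s/p^N] \to T/s$ which kills the new variables is a generic isomorphism, because $\cO_C$ is $p$-adically separated. Hence
\[
F_s(T) \cong \colim_N G_N(T).
\]

Let $M \geq N$. The rings $T[p^M/s]$ and $T[s/p^N]$ satisfy the hypothesis of Lemma \ref{lem:descent} (2). Put $A_M:=T[p^M/s]_\pfd$, which is a perfectoid ring by assumption. We obtain isomorphisms
\[
G_N(T) \overset{\sim}{\to} G_N(T[p^M/s]) \overset{\sim}{\to} G_N(A_M),
\]
compatible with the transition maps in the range $N \leq M$.

By Lemma \ref{lem:estimate}, each $G_N(T)$ lies in $D^{\leq 1}$, and so does $F_s(T)$. Now fix $N$ and $l$, and apply the lemma to $A_M$ with $M=N'=N+p^l$. It shows that $p^{N/p^l}$ kills the image of $H^1(G_N(T))$ in $H^1(F_s(T))$. Since $l$ and $N$ are arbitrary, $\m$ kills $H^1(F_s(T))$. On the other hand, this module has the form $\m \otimes_\cO H$, so it is equal to its product with $\m$. Therefore it is zero.

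The last assertion of the theorem follows from Lemma \ref{lem:almost}. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{\'Etale equations}\label{subsec:etale equations}

In this subsection, $R$ is a perfectoid $\cO$-algebra. We treat polynomial equations first.

\begin{prop}\label{prop:algebraic}
Let $T$ be an $R$-algebra of finite type such that $R[1/p] \to T[1/p]$ is quasi-finite. Then $T$ is acyclic.
\end{prop}

\begin{proof}
Killing the $p$-power torsion is a generic isomorphism, so we may assume $T \subset T[1/p]$. By Zariski's main theorem \cite[Tag 00QB]{SP}, there are a finite $R[1/p]$-subalgebra $E \subset T[1/p]$ and elements $s_1, \dotsc, s_m \in E$ which generate the unit ideal of $T[1/p]$ and satisfy $E[1/s_j]=T[1/ps_j]$. After scaling by powers of $p$, we may assume that $E=T_0[1/p]$ for a finite $R$-subalgebra $T_0 \subset T$ containing the $s_j$. The ring $T_0$ is acyclic by Theorem \ref{thm:BS}.

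Let $s$ be one of the $s_j$. We claim that $T[p^N/s]=T[y]/(sy-p^N)$ is acyclic for every $N$. Let $x_1, \dotsc, x_n$ generate $T$ over $R$. For large $c \geq 1$, the element $h:=(ps)^c$ satisfies $hx_i \in T_0$ for all $i$. In $T[p^N/s]$ we also have
\[
hy=p^{c+N}s^{c-1} \qquad \text{and} \qquad hy^c=p^{c(N+1)}.
\]
Using $x_1, \dotsc, x_n, y, y^c$ as generators, we see that $T[p^N/s]$ is a quotient of a ring $T_0[f_1/h, \dotsc, f_{n+2}/h]$ in which $f_{n+2}$ is a power of $p$. The claim follows from Lemma \ref{lem:rational}.

The ring $T/(s_1, \dotsc, s_m)$ has no points, so it is acyclic. Since quotients of acyclic rings are acyclic, Theorem \ref{thm:extension} applies to $T/(s_1, \dotsc, s_{j-1})$ and the element $s_j$. Descending induction on $j$ shows that $T$ is acyclic.
\end{proof}

We pass to power series by the classical device of perturbing \'etale equations; compare \cite{Elkik} and \cite[Section 1.7]{Huber}. Thanks to Lemma \ref{lem:descent}, Hensel's lemma is needed only over the rings $\cO_C$.

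\begin{prop}\label{prop:analytic}
Let $g_1, \dotsc, g_r \in R\langle x_1, \dotsc, x_r \rangle$, with Jacobian determinant $\Delta$. Let $T$ be a quotient of $R\langle x_1, \dotsc, x_r \rangle/(g_1, \dotsc, g_r)$, and let $s \in \Delta T$. Then $F_s(T) \in D^{\leq 0}$.
\end{prop}

\begin{proof}
Put $Q:=R\langle x \rangle/(g)$ and fix $N \geq 1$. We first show that $Q_1:=Q[p^N/\Delta]$ is acyclic. Choose polynomials $g'_i \in R[x]$ congruent to $g_i$ modulo $p^{2N+1}$, and let $\Delta'$ be their Jacobian determinant. Using a second set of variables $x'$, we define
\begin{align*}
Q_2 &:= \bigl(R[x']/(g'(x'))\bigr)[p^N/\Delta'(x')], \\
Q_3 &:= (Q_1 \otimes_R Q_2)[(x_1-x'_1)/p^{N+1}, \dotsc, (x_r-x'_r)/p^{N+1}].
\end{align*}
The algebra $Q_2[1/p]$ is \'etale over $R[1/p]$, so $Q_2$ is acyclic by Proposition \ref{prop:algebraic}.

We use Hensel's lemma in the following form. Let $h \in \cO_C\langle x \rangle^r$ and $a \in \cO_C^r$. Suppose that $h(a) \equiv 0 \bmod p^{2N+1}$, and that the Jacobian matrix $L$ of $h$ at $a$ satisfies $|\det L| \geq |p|^N$. Then $h$ has a unique zero congruent to $a$ modulo $p^{N+1}$. Indeed, $z \mapsto z-L^{-1}h(a+z)$ is a contraction of $p^{N+1}\cO_C^r$.

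Above a given point of $R$, a point of $Q_1$ is a zero $a \in \cO_C^r$ of $g$ with $|\Delta(a)| \geq |p|^N$, and similarly for $Q_2$. A point of $Q_3$ is a pair $(a, a')$ of such zeros with $a \equiv a' \bmod p^{N+1}$. This congruence implies $\Delta(a) \equiv \Delta'(a') \bmod p^{N+1}$, so either of the two Jacobian inequalities implies the other. By Hensel's lemma, $Q_1 \to Q_3$ and $Q_2 \to Q_3$ are generic isomorphisms. Hence $Q_1$ is acyclic.

It follows that the quotient $T[p^N/\Delta]$ of $Q_1$ is acyclic, and so is $T[p^N/\Delta][p^N/s]$ by Lemma \ref{lem:rational}. Since $|s| \leq |\Delta|$ at every point, the map
\[
T[p^N/s] \to T[p^N/\Delta][p^N/s]
\]
is a generic isomorphism. Thus $T[p^N/s]$ is acyclic for all $N$, and Theorem \ref{thm:extension} applies.
\end{proof}

\subsection{The vanishing theorem}\label{subsec:vanishing}

Theorem \ref{thm:main} (1) is the case $J=S$ of the next statement.

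\begin{thm}\label{thm:relative}
Let $R$ be a perfectoid ring, $S$ an $R$-algebra such that $S/pS$ is of finite type over $R$, and $J \subset S$ an ideal. Let $d \geq 0$. Assume that every rigid fiber $S_C$ has dimension $\leq d$ at each maximal ideal not containing $JS_C$. Then
\[
\fib\bigl(S_\pfd \to (S/J)_\pfd\bigr) \in D^{\leq d}.
\]
\end{thm}

\begin{proof}
The hypothesis is stable under base change to perfectoid $R$-algebras. By Remark \ref{rem:flat} and derived $p$-completeness, we may assume that $R$ is an $\cO$-algebra. After $p$-completing $S$, we may write $S=P/I_0$ with $P=R\langle x_1, \dotsc, x_n \rangle$. We regard $J$ as an ideal of $P$. Since ideals of Tate algebras are closed, the rigid fibers of any quotient $P/I$ are the rings $C\langle x \rangle/IC\langle x \rangle$.

By Lemma \ref{lem:almost}, it suffices to derive a contradiction from the existence of a nonzero class
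\[
\alpha \in H^i(F_J(S)) \quad \text{with} \quad i>d.
\]

\medskip
\noindent\textit{Step 1: a minimal closed subset carrying $\alpha$.}
The functor $F_J$ commutes with filtered colimits. By Zorn's lemma, there is an ideal $I \supset I_0$ which is maximal subject to the condition that $\alpha$ has nonzero image in $H^i(F_J(P/I))$. Put $T:=P/I$. We call a point of $T$ \textit{relevant} if it does not kill $J$.

Let $I' \supset I$ be the ideal of those elements of $P$ which vanish at every relevant point. Every point of $T$ factors through $P/I'$ or through $T/JT$. So Lemma \ref{lem:descent} (2) gives $F_J(T) \cong F_J(P/I')$, and $I'=I$ by maximality. In other words,
\begin{equation}\label{eq:radical}
\text{an element of $P$ vanishing at all relevant points belongs to $I$.}
\end{equation}
As $T \neq 0$, relevant points exist.

\medskip
\noindent\textit{Step 2: choice of equations.}
At each relevant point, consider the rank over $C$ of the matrix $(\partial g/\partial x_j)_{g \in I,\, 1 \leq j \leq n}$. Let $r$ be the largest rank which occurs, and let $a \colon T \to \cO_C$ be a relevant point at which it is attained. After permuting the variables, we find $g_1, \dotsc, g_r \in I$ such that
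\[
\Delta:=\det(\partial g_l/\partial x_j)_{1 \leq l, j \leq r}
\]
is nonzero at $a$. (If $r=0$, then $\Delta=1$.) We claim that
\begin{equation}\label{eq:rank}
n-r \leq d.
\end{equation}

For $r<j \leq n$, define an $R$-linear derivation of $P$ by
\[
D_j(h):=\det \frac{\partial(g_1, \dotsc, g_r, h)}{\partial(x_1, \dotsc, x_r, x_j)}.
\]
If $h \in I$, then $D_j(h)$ vanishes at all relevant points, by the maximality of $r$. Hence $D_j(I) \subset I$ by \eqref{eq:radical}. Moreover, $D_j$ kills $g_1, \dotsc, g_r$, and $D_j(x_l)=\delta_{jl}\Delta$ for $l>r$.

Put $z_j:=x_j-a(x_j)$. Since $a(\Delta) \neq 0$, the formal implicit function theorem gives
\[
C[[z_1, \dotsc, z_n]]/(g_1, \dotsc, g_r) \cong C[[z_{r+1}, \dotsc, z_n]],
\]
and $\Delta^{-1}D_j$ induces $\partial/\partial z_j$ on this ring. So the ideal generated by $I$ in this ring is a proper ideal which is stable under all partial derivatives. As $C$ has characteristic $0$, it is zero. The completed local ring of $T_C$ at $a$ therefore has dimension $n-r$. Now $T_C$ is a quotient of $S_C$ and $a$ is relevant, so \eqref{eq:rank} follows from the hypothesis.

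\medskip
\noindent\textit{Step 3: vanishing away from a hypersurface.}
Choose $t \in J$ with $a(t) \neq 0$, and put $s:=t\Delta$. Then $s \in J$ and $s \notin I$. We claim that $F_s(T) \in D^{\leq d}$.

The elements $u_j:=1+px_j$ ($r<j \leq n$) are units in $P$. Let $P_\infty$ and $T_\infty$ be obtained from $P$ and $T$ by adjoining compatible $p$-power roots of these units. The ring
\[
R[u_{r+1}^{1/p^\infty}, \dotsc, u_n^{1/p^\infty}][(u_{r+1}-1)/p, \dotsc, (u_n-1)/p],
\]
in which the $u_j$ are variables, is acyclic by Lemma \ref{lem:rational}. Let $R'$ be its perfectoidization. Sending $x_j$ to $(u_j-1)/p$ for $j>r$, we get a map
\[
P_\infty \to P':=R'\langle x_1, \dotsc, x_r \rangle.
\]
It is a generic isomorphism: a point of either ring consists of a point of $R$, an element of $\cO_C^n$, and compatible roots of the $1+px_j$ for $j>r$. Hence $T_\infty \to P'/IP'$ is a generic isomorphism too.

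The ring $P'/IP'$ is a quotient of $P'/(g_1, \dotsc, g_r)$, and the Jacobian determinant of these equations over $R'$ is $\Delta$. Proposition \ref{prop:analytic} gives $F_s(T_\infty) \in D^{\leq 0}$. The group $\Z_p(1)^{n-r}$ has cohomological dimension $n-r$, so the claim follows from Lemma \ref{lem:descent} (3) and \eqref{eq:rank}.

\medskip
\noindent\textit{Step 4: conclusion.}
Since $s \in J$, we have a fiber sequence
\[
F_s(T) \to F_J(T) \to F_J(T/s).
\]
By Step 3, the second map is injective on $H^i$. So $\alpha$ has nonzero image for the ideal $I+(s)$, which strictly contains $I$. This contradicts the choice of $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (2) and Corollary \ref{cor:main}}\label{subsec:nonvanishing}

Assume $d=d(S/R)>0$. Choose a point $R \to \cO_C$ with $\dim S_C=d$, and an embedding $\cO \to \cO_C$. If $H^d(S_\pfd)$ were zero, then $S_\pfd$ would lie in $D^{\leq d-1}$ by Theorem \ref{thm:main} (1). So would $F(S \otimes_R \cO_C)$, by Proposition \ref{prop:BS} (3). It is therefore enough to show that $H^d(F(S \otimes_R \cO_C)) \neq 0$.

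Let $E$ be the reduced quotient of $S_C$, and $E^\circ$ its ring of power-bounded elements. The map $S \otimes_R \cO_C \to E^\circ$ is a generic isomorphism. By the Grauert--Remmert finiteness theorem, $E^\circ$ is flat and topologically of finite type over $\cO_C$, hence topologically of finite presentation, and its special fiber is reduced of dimension $d$; see \cite[Sections 6.3.4 and 6.4.3]{BGR}.

Some nonempty principal open subset of this special fiber is \'etale over a torus of dimension $d$. Lifting the coordinates and using the fiberwise criterion for flatness, we find $f \in E^\circ$ such that $T:=E^\circ[1/f]^\wedge_p$ is nonzero and $p$-completely \'etale over $\cO_C[u_1^{\pm 1}, \dotsc, u_d^{\pm 1}]$. By Lemma \ref{lem:descent} (4), it suffices to prove $H^d(F(T)) \neq 0$.

Let $T_\infty$ and $\Gamma=\Z_p(1)^d$ be as in Lemma \ref{lem:descent} (3). The ring $T_\infty$ has no $p$-torsion, and its $p$-completion is perfectoid by \cite[Corollary 2.1.6]{CS}. So
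\[
H^d(F(T))=H^d(\Gamma, \m \otimes_\cO T_\infty/p).
\]
The $T$-module $T_\infty$ is free on the monomials in the $u_j$ with exponents in $\Z[1/p] \cap [0,1)$. Hence $T$, with the trivial action, is a $\Gamma$-equivariant direct summand of $T_\infty$. It contributes the summand $\m \otimes_\cO T/p$ to $H^d(F(T))$, which is nonzero because $T/p$ is faithfully flat over $\cO/p$. This proves Theorem \ref{thm:main}.

We turn to Corollary \ref{cor:main}. Condition (a) implies (b), since a limit over a category with an initial object is the value at that object. The converse is Proposition \ref{prop:BS} (1). By Theorem \ref{thm:main}, condition (b) holds if and only if $d(S/R)=0$. This is equivalent to (c), by Noether normalization for affinoid algebras. \qed

\section{Affinoid spaces \'etale over affinoid perfectoid spaces}\label{sec:etale}

In this section, we deduce Theorem \ref{thm:etale} from Corollary \ref{cor:main}. Put $X:=\Spa(A, A^+)$ and $Y:=\Spa(B, B^+)$. \'Etaleness means that $Y \to X$ is, locally on source and target, an open immersion followed by a finite \'etale map. In particular, $Y$ is a perfectoid space by the almost purity theorem \cite{Sch12, KL}. The map $Y \to X$ is quasi-compact and separated, being a map of affinoids.

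By a \textit{test pair} we mean a perfectoid Huber pair $(D, D^+)$ over $(A, A^+)$. The rings $A^+$ and $D^+$ are perfectoid \cite[Lemma 3.20]{BMS}. Since $D^+$ is bounded and $B=B^+[1/p]$, we have
\begin{equation}\label{eq:points}
Y(D, D^+)=\Hom_{A^+}(B^+, D^+).
\end{equation}
No finiteness condition has been imposed on $B$, so we first produce a presentation of this functor.

\begin{lem}\label{lem:presentation}
There is a quotient $S$ of a ring of restricted power series over $A^+$ in finitely many variables such that $Y(D, D^+)=\Hom_{A^+}(S, D^+)$, functorially in the test pair.
\end{lem}

\begin{proof}
Consider the following data: a finite subset $\{b_1, \dotsc, b_n\}$ of $B^+$, finitely many polynomials $f_1, \dotsc, f_m \in A^+[x_1, \dotsc, x_n]$ vanishing at $(b_1, \dotsc, b_n)$, and an integer $N \geq 1$. To these we attach the rational subset
\[
W:=\{\, |f_1|, \dotsc, |f_m| \leq |p|^N \,\}
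\]
of the $n$-dimensional closed unit polydisc over $X$. It is sousperfectoid, and hence an adic space \cite[Section 6.3]{SW}. The $b_i$ define a map $\iota \colon Y \to W$.

As the data grow, the spaces $W$ form a cofiltered system. By \eqref{eq:points}, we have $Y^\diamond=\varprojlim W^\diamond$, a limit of spatial diamonds. By \cite[Proposition 11.23]{ECD}, the category of quasi-compact separated \'etale diamonds over such a limit is the colimit of the corresponding categories over its terms. Therefore the diagonal section of $Y \times_X Y \to Y$ descends to a section of $(Y \times_X W)^\diamond \to W^\diamond$ for some $W$. The \'etale sites of $W$ and $W^\diamond$ are equivalent \cite[Lemma 15.6]{ECD}. So we obtain a map of adic spaces $\rho \colon W \to Y$ over $X$ with $\rho \circ \iota=\mathrm{id}$.

Thus $\iota$ identifies $Y(D, D^+)$ with the fixed locus of $\iota \circ \rho$ on $W(D, D^+)$. This is the common zero locus of the functions $x_i-\rho^*b_i \in \cO_W(W)$. The ring $\cO_W(W)$ is a quotient of $A\langle x, y_1, \dotsc, y_m \rangle$, with $y_j$ mapping to $f_j/p^N$. Lift the functions $x_i-\rho^*b_i$ to this ring and multiply them by a power of $p$, to obtain elements $e_i \in A^+\langle x, y \rangle$. Then
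\[
S:=A^+\langle x, y \rangle/(p^Ny_1-f_1, \dotsc, p^Ny_m-f_m, e_1, \dotsc, e_n)
\]
has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:etale}]
Let $S$ be as in Lemma \ref{lem:presentation}. For a point $A^+ \to \cO_C$, the maximal ideals of $S_C$ correspond to the elements of $Y(C, \cO_C)$. This set is finite, since $Y \to X$ is quasi-compact and \'etale. Hence $S_C$ is finite dimensional over $C$. By Corollary \ref{cor:main}, $S_\pfd$ is the initial perfectoid $S$-algebra.

The ring $E:=S_\pfd[1/p]$ is a perfectoid Tate ring; see \cite[Section 2.1.3]{CS} and \cite[Lemma 3.21]{BMS}. Let $E^+ \subset E$ be the integral closure of the image of $S_\pfd$. For every test pair, we have
\[
\Spa(E, E^+)(D, D^+)=\Hom_{A^+}(S_\pfd, D^+)=\Hom_{A^+}(S, D^+)=Y(D, D^+).
\]
Both $Y$ and $\Spa(E, E^+)$ are perfectoid spaces over $X$, so they are isomorphic. Taking global functions gives $B \cong E$.
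\end{proof}

\begin{cor}\label{cor:tilt}
Let $X$ be an affinoid perfectoid space over $\Q_p$, and let $Y \to X$ be \'etale. Then $Y$ is an affinoid adic space if and only if its tilt $Y^\flat$ is.
\end{cor}

\begin{proof}
Being affinoid perfectoid is invariant under tilting. If $Y$ is affinoid, then it is affinoid perfectoid by Theorem \ref{thm:etale}. If $Y^\flat$ is affinoid, then its ring of functions is a perfect complete Tate ring of characteristic $p$, and such a ring is perfectoid \cite[Proposition 3.5]{ECD}.
\end{proof}

\end{document}
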